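\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Short Certificates for Unary Probabilistic Automata]{Short Certificates for Polynomially Ambiguous\\ Unary Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Semukhin proved that $\lambda$-reachability and emptiness for polynomially ambiguous unary Probabilistic Finite Automata (PFA) are NP-hard and in EXPTIME. We show that both problems are NP-complete whenever no three decay rates of the automaton (the moduli of its relevant eigenvalues) are superpolynomially close. This covers every fixed finite set of transition probabilities, where previously NP-completeness was known for $\{0,1\}$. For arbitrary probabilities written in binary, we show that emptiness is in NP/poly when the number of rates is bounded, and in P/poly when the number of states is bounded. These two bounds follow from a result of independent interest: the sign of a sum of boundedly many rational powers, with exponents in binary, can be computed by circuits of polynomial size. We do not obtain membership in NP for all polynomially ambiguous unary PFA, but we prove that it is equivalent to membership in NP of the problem of comparing a single sum of powers with zero.
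\end{abstract}

\maketitle

\section{Introduction}

A Probabilistic Finite Automaton (PFA) $\pfa$, as defined by Rabin \cite{Ra63}, assigns to each input word $w$ an acceptance probability $\pfa(w)$. Given a rational cutpoint $\lambda$, the \emph{$\lambda$-reachability} problem asks for a word with $\pfa(w)=\lambda$. The \emph{emptiness} problem asks for a word with $\pfa(w)\ge\lambda$, and the \emph{strict emptiness} problem for one with $\pfa(w)>\lambda$.

Emptiness is undecidable in general \cite{Paz}. Over a unary alphabet the problems are at least as hard as the Skolem problem for linear recurrence sequences (LRS), whose decidability is open \cite{AAOW15,BS23}. Another way to restrict the model is to bound its \emph{ambiguity}, which is the number of accepting runs on a word. Emptiness is in NP when the ambiguity is at most a fixed constant \cite{FRW17}, but it is undecidable already for linear ambiguity \cite{DJ18}.

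Bell and Semukhin \cite{BS23} combined the two restrictions. Their main theorem places all three problems in EXPTIME for polynomially ambiguous unary PFA. They also proved NP-hardness, and NP-completeness when the transition matrix is over $\{0,1\}$, and they asked for the exact complexity.

We measure an automaton by its \emph{rates}. These are the number $1$ and the geometric means of the probabilities along its useful cycles (see Section~\ref{sec:rates}). We prove that the three problems for polynomially ambiguous unary PFA are:
\begin{itemize}
\item NP-complete when no three rates are superpolynomially close. In particular this holds when the probabilities on all cycles but one come from a fixed finite set, such as $\{\frac12,1\}$. The other transitions, the initial distribution and the cutpoint are unrestricted [Theorem~\ref{thm:main} and Corollary~\ref{cor:complete}].
\item In NP/poly when the number of rates is bounded, however close they are, and in P/poly when the number of states is bounded [Theorem~\ref{thm:few}].
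\item In NP without any restriction if and only if the corresponding comparison of one sum $\sum_i c_i\nu_i^{\lfloor k/e_i\rfloor}$ with zero, for $k$ in binary, is in NP [Theorem~\ref{thm:equiv}].
\end{itemize}
The first result is optimal. The NP/poly bound is optimal up to the advice, since the problems are NP-hard with a single rate. Whether the unrestricted problems lie in NP remains open. The third result shows that a positive answer, even for $15$ states, would give short certificates for inequalities $c_1x^k+c_2y^k>c_3z^k$ between integers with all data in binary. We know of no such certificates.

The closest earlier results concern LRS. Akshay, Balaji and Vyas \cite{ABV17} proved that the Skolem problem is NP-complete when the characteristic roots are roots of unity. Akshay, Balaji, Murhekar, Varma and Vyas \cite{ABM20} placed it in $\mathrm{NP}^{\mathrm{RP}}$ when they are roots of real algebraic numbers. The sequences of polynomially ambiguous unary automata have roots of this kind \cite{BFLM22}, and by the Cayley--Hamilton theorem they satisfy recurrences of polynomial size. We therefore regard $\mathrm{NP}^{\mathrm{RP}}$ as the best previous bound for $\lambda$-reachability. The same approach, which is to guess the length of a word and then evaluate an arithmetic circuit, gives $\mathrm{NP}^{\mathrm{PosSLP}}$ for emptiness. We rederive these general bounds in Theorem~\ref{thm:general} and claim no novelty for them.

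The problem PosSLP asks for the sign of an integer given by an arithmetic circuit. It lies in the counting hierarchy \cite{ABKM09}, and a recent preprint lowers the level to $\mathrm{BPP}^{\mathrm{PP}}\cap\mathrm{P}^{\mathrm{NP}^{\mathrm{PP}}}$ \cite{Mei26}. It is not known to lie in the polynomial hierarchy or in NP/poly. Our first result removes the RP and PosSLP oracles altogether. Our second replaces the PosSLP oracle by polynomial advice, and it is new for the two emptiness problems. For $\lambda$-reachability it also follows from the known randomised zero tests, combined in the case of boundedly many states with an algorithm of Bacik, Ouaknine and Worrell \cite{BOW25}.

Our proofs start by writing $\pfa(a^k)-\lambda$ as a sum with one term per rate and with coefficients of polynomial length, although the period of the automaton may be exponential. If no three rates are close, then the sign of this sum is determined by two of its terms, and these can be compared using Baker's theorem on linear forms in logarithms, as in \cite{ESY14,GOW15}. For three or more close rates we know no lower bound on the sum that would allow its sign to be found numerically. We show instead that all inputs on which approximation could fail lie on a few algebraic hypersurfaces, which can be given as advice, and we recurse on these hypersurfaces. This step uses the method of Bombieri and Pila \cite{BP89,PW06} and a parametrisation theorem of Binyamini, Novikov and Zak \cite{BNZ24}. Advice was used for a different sign problem, and by a different argument, in the work of Balaji and Datta on sums of square roots \cite{BD24}.

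\section{Probabilistic Finite Automata and Notation}

A unary PFA with $n$ states is a triple $\pfa=(u,A,v)$, where $u\in\Q^n$ is a probability vector, $A\in\Q^{n\times n}$ is row stochastic, and $v\in\{0,1\}^n$ marks the final states. The word $a^k$ is accepted with probability $\pfa(a^k)=u^TA^kv$. An \emph{instance} consists of $\pfa$ and a cutpoint $\lambda\in\Q\cap[0,1]$, with all numbers in binary. We denote its size by $N$ and put
\[
f(k)=\pfa(a^k)-\lambda .
\]
The $\lambda$-reachability, emptiness and strict emptiness problems ask whether $f(k)\bowtie0$ for some $k\in\N=\{0,1,\ldots\}$, where $\bowtie$ is $=$, $\ge$ and $>$ respectively. Thus, as in \cite{BS23}, the positive instances are those which have a witness. Signs take values in $\{-1,0,1\}$.

A rational number attached to an instance is \emph{short} if its binary length is bounded by a fixed polynomial in $N$. The classes P/poly and NP/poly are P and NP with an advice string of polynomial length which depends only on the length of the input. Equivalently, P/poly consists of the problems with Boolean circuits of polynomial size.

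\subsection{PFA Ambiguity}

The graph of $\pfa$ has an edge $(p,q)$ whenever $A_{p,q}>0$. A path is \emph{accepting} if it leads from a state of positive initial probability to a final state, and a state is \emph{useful} if it lies on an accepting path. We call $\pfa$ \emph{polynomially ambiguous} if the number of accepting paths of length $k$ is bounded by a polynomial in $k$. By the criterion in \cite{WS91}, this holds if and only if no useful state has two distinct closed walks of equal length.

Let $B$ be the submatrix of $A$ on the useful states. After restricting $u$ and $v$ to these states we have $\pfa(a^k)=u^TB^kv$. The following consequence of the criterion is well known; see \cite{BS23}.

\begin{lem}\label{lem:cycles}
A unary PFA is polynomially ambiguous if and only if every strongly connected component of the graph of $B$ that contains an edge is a simple cycle.
\end{lem}

\begin{proof}
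Suppose that a state has two outgoing edges inside its component. They extend to closed walks of lengths $l_1$ and $l_2$, and repeating these gives two distinct closed walks of length $l_1l_2$. Conversely, a closed walk stays in one component, and on a simple cycle it is determined by its start and its length.
\end{proof}

\subsection{Rates}\label{sec:rates}

From now on $\pfa$ is polynomially ambiguous, and its \emph{cycles} are the components in Lemma~\ref{lem:cycles}. Let the $j$th cycle have length $d_j$, and let $\mu_j\in(0,1]$ be the product of the probabilities of its edges. Putting $B$ in block triangular form shows that
\begin{equation}\label{eq:det}
\det(I-zB)=\prod_j\,(1-\mu_jz^{d_j}).
\end{equation}
Let $d$ be the least common multiple of the $d_j$, with $d=1$ if there are no cycles. Since $\sum_jd_j\le n$, we have $d\le2^n$.

The \emph{rates} of $\pfa$ are the numbers $\mu_j^{1/d_j}$ together with $1$. We list the distinct rates as
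\[
1=\rho_1>\rho_2>\cdots>\rho_m>0,\qquad m\le n+1 .
\]
Let $e_i$ be the least positive integer for which $\nu_i=\rho_i^{e_i}$ is rational. The integers $e$ with $\rho_i^e\in\Q$ form a group, so $e_i$ divides the length of every cycle of rate $\rho_i$. We can find $e_i$ and $\nu_i$ in polynomial time by testing which roots of $\mu_j$ are rational.

The \emph{separation} of $\pfa$ is
\[
\gamma(\pfa)=\min_{1\le i\le m-2}\Bigl(1-\frac{\rho_{i+2}}{\rho_i}\Bigr),
\]
with $\gamma(\pfa)=1$ if $m\le2$. Two rates may thus be arbitrarily close without affecting the separation. On the other hand, self-loops of probabilities $1-2^{-t}$ and $1-2^{1-t}$ force $\gamma(\pfa)\le2^{1-t}$. By raising both sides to a suitable power $e_ie_j$, we can compare two rates, or compare $\gamma(\pfa)$ with a given rational number, in polynomial time.

\section{Unary PFA with Separated Rates}

This section is devoted to the following upper bound.

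\begin{thm}\label{thm:main}
The $\lambda$-reachability and (strict) emptiness problems for polynomially ambiguous unary PFA are decidable in nondeterministic time polynomial in $N$ and $1/\gamma(\pfa)$.
\end{thm}

We need four lemmas. The first two hold for any separation and will be used again in later sections.

The first lemma gives a closed form for $f(k)$. The closed form in \cite{BS23} is obtained from $A^d$, whose entries can have exponentially many digits. We work with the generating function, as in \cite{BFLM22}, and this keeps all the data short.

\begin{lem}\label{lem:form}
There are functions $C_1,\ldots,C_m\colon\N\to\Q$ and a positive integer $Q\ge\max_i1/\nu_i$, computable in polynomial time, with the following properties.
\begin{enumerate}[\upshape(a)]
\item For all $k\ge n$ we have $f(k)=\sum_{i=1}^mT_i(k)$, where $T_i(k)=C_i(k)\,\nu_i^{\lfloor k/e_i\rfloor}$.
\item For all $k\ge0$ we have $Q\,C_i(k)\in\Z$ and $|C_i(k)|\le Q(k+1)^n$.
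\item For each $s\ge0$, the map $t\mapsto C_i(s+dt)$ on $\N$ is a polynomial of degree at most $n$.
\end{enumerate}
Here computing $C_i(k)$ takes time polynomial in $N$ and the binary length of $k$.
\end{lem}

\begin{proof}
By \eqref{eq:det} and Cramer's rule,
\[
G(z):=\sum_{k\ge0}f(k)z^k=u^T(I-zB)^{-1}v-\frac{\lambda}{1-z}=\frac{R(z)}{(1-z)\prod_j(1-\mu_jz^{d_j})},
\]
where $R\in\Q[z]$ has degree at most $n$. Treat the factor $1-z$ as one more cycle, of length $1$ and rate $1$. Let $J_i$ be the set of cycles of rate $\rho_i$, so that $1\le|J_i|\le n+1$. For $j\in J_i$ we have $\mu_j=\nu_i^{d_j/e_i}$. The denominator of $G$ is therefore $\prod_iD_i(\nu_iz^{e_i})$, where
\[
D_i(y)=\prod_{j\in J_i}\bigl(1-y^{d_j/e_i}\bigr)\in\Z[y].
\]
All roots of $D_i(\nu_iz^{e_i})$ have modulus $1/\rho_i$, so these $m$ factors are pairwise coprime. Linear algebra over $\Q$ now gives, in polynomial time, a partial fraction expansion
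\[
G(z)=R_0(z)+\sum_{i=1}^m\sum_{r=0}^{e_i-1}z^r\,\frac{R_{i,r}(\nu_iz^{e_i})}{D_i(\nu_iz^{e_i})},
\qquad \deg R_0<n,\quad\deg R_{i,r}<\deg D_i .
\]
Here we have sorted the monomials of each numerator by their exponent modulo $e_i$. For $k=e_iq+r$ with $0\le r<e_i$, define $C_i(k)$ as the coefficient of $y^q$ in $R_{i,r}(y)/D_i(y)$. Comparing coefficients of $z^k$ gives (a).

Let $Q$ be a common denominator of the coefficients of all the $R_{i,r}$ which is at least the sum of their absolute values and at least $\max_i1/\nu_i$. The coefficient of $y^q$ in $1/D_i(y)$ counts the solutions of $\sum_{j\in J_i}x_jd_j/e_i=q$ in nonnegative integers. It is thus an integer between $0$ and $(q+1)^n$, which proves (b).

Put $L=d/e_i$. The polynomial $D_i$ divides $(1-y^L)^{|J_i|}$, so $R_{i,r}/D_i$ is a proper fraction with denominator $(1-y^L)^{|J_i|}$. On each residue class modulo $L$, the coefficients of such a fraction are given by a polynomial of degree less than $|J_i|$. If $k=s+dt$, then $r$ is independent of $t$ and $q=\lfloor s/e_i\rfloor+Lt$. This proves (c).

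Finally, the integers $Q\,C_i(e_iq+r)$, for $q=0,1,\ldots$, satisfy the recurrence with integer coefficients given by $D_i$, which has order at most $n+1$. We compute the required term modulo $2Q^2(k+1)^n+1$ by repeated squaring of the companion matrix. By (b), this residue determines the term.
\end{proof}

Since $\rho_i^k\le\nu_i^{\lfloor k/e_i\rfloor}\le\rho_i^k/\nu_i$, Lemma~\ref{lem:form}(b) gives
\begin{equation}\label{eq:size}
Q^{-1}\rho_i^k\le|T_i(k)|\le Q^2(k+1)^n\rho_i^k\qquad\text{whenever }C_i(k)\ne0 .
\end{equation}
The second lemma shows that it suffices to consider words whose length is a short number. It is a version for our closed form of the dominant term arguments in \cite{ABM20,BS23}.

\begin{lem}\label{lem:witness}
We can compute in polynomial time an integer $K$ such that every sign taken by $f$ on $\N$ is taken on $\{0,\ldots,K\}$.
\end{lem}

\begin{proof}
We first bound the gaps between consecutive rates. The number $(\rho_{i+1}/\rho_i)^{e_ie_{i+1}}$ is a short rational smaller than $1$. If its denominator is $E$, then it is at most $1-1/E$, and Bernoulli's inequality gives $\rho_{i+1}/\rho_i\le1-1/(e_ie_{i+1}E)$. Hence we can compute a short rational $\delta\in(0,1)$ with $\rho_{i+1}\le(1-\delta)\rho_i$ for all $i<m$.

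Fix $s$ with $0\le s<d$ and put $p_i(t)=Q\,C_i(s+dt)$. If all the $p_i$ are zero, then $f(k)=0$ for all $k\ge n$ with $k\equiv s\pmod d$. Otherwise let $i$ be least with $p_i\neq0$, and write
\[
p_i(t)=\sum_{l=0}^wb_l\binom tl,\qquad b_w\ne0,\quad w\le n .
\]
The $b_l$ are finite differences of $p_i(0),\ldots,p_i(n)$. By Lemma~\ref{lem:form}(b) they are integers of absolute value at most $M=2^nQ^2((n+1)d)^n$. For $t\ge2n$ and $l<w$ we have $\binom tl\le\frac{n}{t-n+1}\binom tw$. It follows that $\sgn p_i(t)=\sgn b_w$ for all $t\ge t_0:=2n+n^2M$.

Let $k=s+dt$ with $t\ge t_0$. Using \eqref{eq:size} and $e^{x}\ge x^{n+1}/(n+1)!$ for $x\ge0$, we obtain
\[
\frac{\sum_{l>i}|T_l(k)|}{|T_i(k)|}\le nQ^3(2k)^ne^{-\delta k}\le\frac{k_1}{k},
\qquad\text{where }k_1=\frac{n\,2^n(n+1)!\,Q^3}{\delta^{n+1}} .
\]
So $\sgn f(k)=\sgn b_w$ if in addition $k>k_1$. The numbers $t_0$ and $k_1$ are short and do not depend on $s$. Thus, for $k\ge K_0:=\max\{d(t_0+1),\lceil k_1\rceil+1\}$, the sign of $f(k)$ depends only on $k$ modulo $d$. We take $K=K_0+d$.
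\end{proof}

It remains to find the sign of $f(k)$ for a given $k\le K$. We cannot afford to write down $f(k)$, which may have exponentially many digits. We use Baker's theorem in the following form.

\begin{thm}[\cite{BW93,Mat00}]\label{thm:baker}
For every $t\ge1$ there is a constant $c(t)$ with the following property. Let $\alpha_1,\ldots,\alpha_t$ be positive rationals, where $\alpha_i$ has numerator and denominator at most $e^{h_i}$ and $h_i\ge1$. Let $b_1,\ldots,b_t$ be integers of absolute value at most $b$, where $b\ge3$. If $\Lambda=\sum_ib_i\ln\alpha_i$ is nonzero, then $|\Lambda|\ge\exp(-c(t)\,h_1\cdots h_t\ln b)$.
\end{thm}

The third lemma is a standard consequence; compare \cite{ESY14}.

\begin{lem}\label{lem:two}
There is a constant $\kappa$ such that the following holds. For $i=1,2$ let $X_i=c_i\alpha_i^{q_i}$, where $c_i\ne0$ and $\alpha_i>0$ are rational and $q_i\in\N$. Suppose that these six numbers have total binary length at most $S$. Then the sign of $X_1+X_2$ can be computed in time polynomial in $S$, and either $X_1+X_2=0$ or $|X_1+X_2|\ge2^{-\kappa S^4}|X_1|$.
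\end{lem}

\begin{proof}
There is nothing to prove if $c_1c_2>0$. Otherwise $X_1+X_2=X_1(1-e^\Lambda)$, where
\[
\Lambda=\ln|c_2/c_1|+q_2\ln\alpha_2-q_1\ln\alpha_1 .
\]
By Theorem~\ref{thm:baker}, either $\Lambda=0$ or $|\Lambda|\ge2^{-O(S^4)}$. The lower bound follows from $|1-e^\Lambda|\ge\frac12\min\{|\Lambda|,1\}$. Computing the three logarithms to $O(S^4)$ binary places takes polynomial time and determines the sign of $\Lambda$, including the case $\Lambda=0$.
\end{proof}

The fourth lemma is the only place where the separation is used.

\begin{lem}\label{lem:sign}
Given $k\le K$ in binary, the sign of $f(k)$ can be computed deterministically in time polynomial in $N$ and $1/\gamma(\pfa)$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(\pfa)$. For $k\le K$ all the numbers $C_i(k)$, $\nu_i$ and $\lfloor k/e_i\rfloor$ are short. So Lemma~\ref{lem:two} applies to any two nonzero terms $T_i(k)$ and $T_j(k)$, with a value of $S$ that is polynomial in $N$. Choose an integer $L\ge n$, polynomial in $N$, such that
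\begin{equation}\label{eq:L}
e^L>2^{\kappa S^4}\,nQ^3(K+1)^n .
\end{equation}
If $k\le L/\gamma$, we compute $u^TA^kv$ exactly, in time polynomial in $N$ and $k$.

Suppose that $k>L/\gamma$. Then $k\ge n$, so Lemma~\ref{lem:form}(a) applies. List the nonzero terms $T_i(k)$ in order of increasing $i$. As long as the list has at least two terms and the first two sum to zero, delete both. This does not change the total. If at most one term remains, we read off the sign.

Otherwise let $T_i(k)$ and $T_j(k)$, with $i<j$, be the first two remaining terms. Their sum is nonzero, so Lemma~\ref{lem:two} and \eqref{eq:size} give
\[
|T_i(k)+T_j(k)|\ge2^{-\kappa S^4}Q^{-1}\rho_i^k .
\]
Every other remaining term has an index $l\ge i+2$, and hence $\rho_l\le(1-\gamma)\rho_i$. By \eqref{eq:size}, the absolute values of these terms add up to at most
\[
nQ^2(K+1)^n(1-\gamma)^k\rho_i^k\le nQ^2(K+1)^ne^{-L}\rho_i^k .
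\]
By \eqref{eq:L} this is less than $|T_i(k)+T_j(k)|$. So $f(k)$ has the sign of $T_i(k)+T_j(k)$, which we compute by Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $K$ by Lemma~\ref{lem:witness}, guess $k\le K$ in binary, and compute the sign of $f(k)$ by Lemma~\ref{lem:sign}. Accept if $f(k)\bowtie0$.
\end{proof}

The matching lower bound is due to Bell and Semukhin, who derive it from a reduction of Blondel and Portier \cite{BP02}. We record it for our three relations.

\begin{prop}[\cite{BS23}]\label{prop:hard}
The $\lambda$-reachability and (strict) emptiness problems are NP-hard for unary PFA whose transition matrix is over $\{0,1\}$. Such PFA are polynomially ambiguous and have the single rate $1$.
\end{prop}

\begin{proof}
It is proved in \cite{BS23} that deciding whether $\pfa(a^k)=0$ for some $k$ is NP-hard for these PFA. Exchanging final and nonfinal states gives a PFA $\pfa'$ with $\pfa'(a^k)=1-\pfa(a^k)$. Let $\varepsilon$ be the least nonzero entry of $u$. Since $\pfa(a^k)$ is a sum of entries of $u$, the conditions $\pfa(a^k)=0$, $\pfa'(a^k)\ge1$ and $\pfa'(a^k)>1-\varepsilon$ are equivalent. The last assertion holds because each state has exactly one outgoing edge, of probability $1$.
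\end{proof}

\begin{cor}\label{cor:complete}
The $\lambda$-reachability and (strict) emptiness problems are NP-complete for each of the following classes of instances with a polynomially ambiguous unary PFA.
\begin{enumerate}[\upshape(a)]
\item For a fixed $c\ge1$, the instances with $\gamma(\pfa)\ge N^{-c}$.
\item For a fixed finite set $\Delta\subset\Q\cap(0,1]$ containing $1$, the instances in which all cycles but at most one have all their edge probabilities in $\Delta$. This class includes every polynomially ambiguous unary PFA whose transition matrix is over $\{0\}\cup\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
Hardness follows from Proposition~\ref{prop:hard}, and the upper bound in (a) from Theorem~\ref{thm:main}.

For (b), let $\Delta=\{\alpha_1,\ldots,\alpha_t\}$. Call a rate \emph{regular} if it equals $(\prod_l\alpha_l^{x_l})^{1/g}$ for integers $0\le x_l\le n$ and $1\le g\le n$. All rates but at most one are regular. Let $\rho>\rho'$ be regular rates, with data $(x,g)$ and $(x',g')$. Then
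\[
gg'\ln(\rho/\rho')=\sum_{l=1}^t(g'x_l-gx_l')\ln\alpha_l
\]
is a nonzero linear form in the logarithms of fixed rationals, with integer coefficients of absolute value at most $n^2$. By Theorem~\ref{thm:baker}, $\ln(\rho/\rho')\ge(n+1)^{-c}$ for a constant $c$ depending only on $\Delta$. Any three consecutive rates include two regular ones, so $\gamma(\pfa)\ge\frac12(n+1)^{-c}$. Now Theorem~\ref{thm:main} applies.
\end{proof}

\section{Unary PFA with Few Rates}

We now allow the rates to be arbitrarily close, and we bound their number.

\begin{thm}\label{thm:few}
For every fixed $m$, the $\lambda$-reachability and (strict) emptiness problems for polynomially ambiguous unary PFA with at most $m$ rates are in $\mathrm{NP/poly}$. For every fixed $n$, the same problems for polynomially ambiguous unary PFA with at most $n$ states are in $\mathrm{P/poly}$.
\end{thm}

The condition $\sum_{i=1}^mc_i\nu_i^{q_i}>0$, with the $c_i$, $\nu_i$ and $q_i$ viewed as real variables, defines a subset of a space of fixed dimension. We shall show that membership of grid points in such a set is decided by small circuits.

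We work with the restricted sub-Pfaffian sets, which we call \emph{definable}. They form an o-minimal structure, so the boundary of a definable subset of $\R^\ell$ has dimension less than $\ell$. They are arranged in classes $\Omega_{F,D}$, increasing in the \emph{format} $F$ and the \emph{degree} $D$, where a subset of $\R^\ell$ has format at least $\ell$. Only the following properties are needed. Items (i) and (ii) are in Sections 2 and 3 of \cite{BNZ24} and rest on \cite{BV22}. Item (iii) is observed in the proof of Wilkie's conjecture in Section 1.1 of \cite{BNZ24}, and item (iv) is the lemma in its Section 1.2.

\begin{thm}[\cite{BV22,BNZ24}]\label{thm:bnz}
The classes $\Omega_{F,D}$ have the following properties.
\begin{enumerate}[\upshape(i)]
\item The zero set of a real polynomial of degree $D$ in $\ell$ variables is in $\Omega_{\ell,D}$. An intersection of sets $X_j\in\Omega_{F,D_j}$ is in $\Omega_{F+1,\sum_jD_j}$.
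\item A set defined from members of $\Omega_{F,D}$ by a first-order formula is in $\Omega_{O(1),\poly(D)}$, with bounds depending only on $F$ and the formula.
\item The graph of the exponential function on $[-M,M]$ has format and degree bounded independently of $M$.
\item Let $Y\subseteq[0,1]^\ell$ be in $\Omega_{F,D}$ and have dimension $s$. Let $r\ge1$ and $\varepsilon>0$. Then there are $\poly(D,r,|\log\varepsilon|)$ maps $\phi\colon(0,1)^s\to Y$ of class $C^r$ such that every point of $Y$ is within $\ell_\infty$-distance $\varepsilon$ of one of their images, and $|\partial^\alpha\phi_i|\le\alpha!$ for all coordinates $\phi_i$ and all $|\alpha|\le r$. The polynomial depends only on $F$.
\end{enumerate}
\end{thm}

In the next two statements all implied constants and polynomials depend only on $F$. We write $H=2^h$, where $h\ge1$ is an integer, and $\Gamma=\{0,\frac1H,\frac2H,\ldots,1\}$.

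The first statement provides integer polynomials which are very small on a set of lower dimension. This is the usual auxiliary polynomial construction from point counting \cite{BP89,PW06,BNZ24}; see \cite{Hab18} for its use with points near a definable set. We give the proof because we need bounds on the coefficients.

\begin{lem}\label{lem:aux}
Let $\ell\ge1$, and let $Y\subseteq[0,1]^\ell$ be in $\Omega_{F,D}$ and have dimension less than $\ell$. There are an integer $w=\poly(h)$ and a family of $\poly(D,h)$ nonzero polynomials in $\Z[z_1,\ldots,z_\ell]$, of degree at most $w$ and with coefficients of length $\poly(h)$, such that every $y\in Y$ satisfies $|P(y)|<H^{-w}$ for some $P$ in the family.
\end{lem}

\begin{proof}
Put $s=\ell-1$. We choose integers $w,r\ge1$ and set
\[
M=\binom{w+\ell}{\ell},\qquad L=\#\{\alpha\in\N^s:|\alpha|<r\}\le r^s,\qquad U=2^r .
\]
Thus $M$ is the number of monomials of degree at most $w$. We require that
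\begin{equation}\label{eq:param}
U\ge16\,ML\,2^{s(w+1)}H^w\qquad\text{and}\qquad M\ge2L .
\end{equation}
Since $M\le2^{w+\ell}$, the first inequality holds for all $w$ and $h$ if $r=cwh$ with a large enough integer $c=c(\ell)$. The second then holds for $w=2\,\ell!\,(ch)^s$, because $M\ge w^\ell/\ell!=2r^s$.

Apply Theorem~\ref{thm:bnz}(iv) with this $r$ and with $\varepsilon=H^{-w}/(2MUw)$. This gives $\poly(D,h)$ maps, and by adding dummy variables we may assume that each has domain $(0,1)^s$. Cut this domain into $8^s$ cubes of side $1/8$. We construct one polynomial for each map $\phi$ and each cube. Let $t_0$ be the centre of the cube.

Let $\psi$ be a monomial of degree at most $w$ in the coordinates of $\phi$. It is a product of $w$ factors, each a coordinate or the constant $1$. By Leibniz's rule, $|\partial^\alpha\psi|/\alpha!$ is at most the number of ways of writing $\alpha$ as an ordered sum of $w$ multi-indices. Hence
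\begin{equation}\label{eq:leibniz}
|\partial^\alpha\psi|/\alpha!\le2^{|\alpha|+sw}\qquad\text{for }|\alpha|\le r .
\end{equation}
There are at most $2^{r+s}$ multi-indices with $|\alpha|=r$. So on the cube, $\psi$ differs from its Taylor polynomial of degree $r-1$ at $t_0$ by at most
\begin{equation}\label{eq:rem}
2^{r+s}\cdot2^{r+sw}\cdot16^{-r}=2^{s(w+1)}U^{-2}.
\end{equation}

For a polynomial $P$ of degree at most $w$ and for $|\alpha|<r$, put
\[
\Lambda_\alpha(P)=16^{-|\alpha|}\,\partial^\alpha(P\circ\phi)(t_0)/\alpha! .
\]
If the coefficients of $P$ lie in $\{0,\ldots,U\}$, then $|\Lambda_\alpha(P)|\le MU2^{sw}$ by \eqref{eq:leibniz}. Let $\eta=H^{-w}/(4L)$. The range of each $\Lambda_\alpha$ is covered by at most $3MU2^{sw}/\eta\le U^2$ intervals of length $\eta$, where we used \eqref{eq:param}. There are $(U+1)^M>U^{2L}$ such polynomials, so two of them fall in the same interval for every $\alpha$. Their difference is a nonzero integer polynomial $P$ with coefficients of absolute value at most $U$ and with $|\Lambda_\alpha(P)|\le\eta$ for all $|\alpha|<r$. By \eqref{eq:rem} and \eqref{eq:param}, on the cube we have
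\[
|P\circ\phi|\le L\eta+MU\cdot2^{s(w+1)}U^{-2}\le\tfrac14H^{-w}+\tfrac1{16}H^{-w}.
\]
Finally, $|P(y)-P(y')|\le MUw\,\|y-y'\|_\infty$ on $[0,1]^\ell$. So $|P(y)|<H^{-w}$ whenever $y\in[0,1]^\ell$ is within distance $\varepsilon$ of the image of the cube. These neighbourhoods cover $Y$.
\end{proof}

We can now construct the circuits. At a grid point, either all the auxiliary polynomials are nonzero, and then they keep the point away from the boundary of the set, or one of them vanishes, and then a coordinate can be eliminated.

\begin{prop}\label{prop:circuits}
Let $X\subseteq[0,1]^\ell$ be in $\Omega_{F,D}$. There is a Boolean circuit of size $\poly(D,h)$ which, given $x\in\Gamma^\ell$ in binary, decides whether $x\in X$.
\end{prop}

\begin{proof}
We use induction on $\ell$, for all formats at once. For $\ell=0$ the answer is a constant.

Let $\ell\ge1$ and let $Y\subseteq[0,1]^\ell$ be the boundary of $X$ in $\R^\ell$. It has dimension less than $\ell$, and it lies in $\Omega_{O(1),\poly(D)}$ by Theorem~\ref{thm:bnz}(ii). Let $w$ and $P_1,\ldots,P_J$ be given by Lemma~\ref{lem:aux} for $Y$. The circuit stores these polynomials and evaluates them at $x$.

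\smallskip
\noindent{\bf Case 1: all the $P_j(x)$ are nonzero.}
As $H^wP_j(x)$ is an integer, $x$ belongs to the semialgebraic set
\[
S=\{z\in\R^\ell:|P_j(z)|\ge H^{-w}\text{ for }1\le j\le J\}.
\]
By Lemma~\ref{lem:aux}, $S$ does not meet $Y$. Hence each connected component of $S$ is contained in $X$ or disjoint from $X$. In fixed dimension, a semialgebraic set has polynomially many connected components, and one can decide in polynomial time whether two rational points lie in the same component \cite{SS83}, \cite[Chapters 7 and 16]{BPR06}. For each component of $S$ that meets $\Gamma^\ell$, we store one of its grid points and a bit saying whether that point is in $X$. The circuit finds the stored point in the component of $x$ and outputs its bit.

\smallskip
\noindent{\bf Case 2: $P_j(x)=0$ for some $j$.}
Since $P_j\ne0$, some partial derivative of $P_j$ is nonzero at $x$. Choose one of least order and write it as $\partial_iR$, where $\partial_i=\partial/\partial z_i$ and $R$ is a derivative of $P_j$ of order one less. Then $R(x)=0$ and $\partial_iR(x)\ne0$. Put $\sigma_t=\sgn\partial_i^tR(x)$ for $0\le t\le w$, and let
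\[
Z=\{z\in\R^\ell:\sgn\partial_i^tR(z)=\sigma_t\text{ for }0\le t\le w\}.
\]
Consider a line parallel to the $i$th axis. Its intersection with $Z$ is connected or empty by Thom's lemma \cite[Chapter 5]{BPR06}, which says that a sign condition on a univariate polynomial and all its derivatives defines an interval, a point or the empty set. The intersection is also finite, because it consists of simple roots of the restriction of $R$ to the line. So it has at most one point. Let $\pi$ be the projection that deletes the $i$th coordinate. Since $x\in Z$, we conclude that
\[
x\in X\quad\Longleftrightarrow\quad\pi(x)\in\pi(X\cap Z).
\]

By Theorem~\ref{thm:bnz}(i) and (ii), the set $\pi(X\cap Z)\subseteq[0,1]^{\ell-1}$ lies in $\Omega_{O(1),\poly(D,h)}$. By induction it has a circuit of size $\poly(D,h)$ for inputs in $\Gamma^{\ell-1}$. This set depends on $x$ only through the triple $(R,i,\sigma)$. There are at most $J\ell(w+1)^\ell$ pairs $(R,i)$. For each pair, the $w+1$ polynomials $\partial_i^tR$ realise only $(w+1)^{O(\ell)}$ sign vectors on $\R^\ell$ \cite[Chapter 7]{BPR06}. Thus only $\poly(D,h)$ triples occur. We include a subcircuit for each of them. The main circuit computes the triple belonging to $x$ and outputs the answer of the corresponding subcircuit on $\pi(x)$.

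\smallskip
Apart from the subcircuits, both cases consist of polynomial-time computations on $x$ and on stored data of length $\poly(D,h)$. The total size is therefore $\poly(D,h)$.
\end{proof}

The next lemma takes the place of Lemma~\ref{lem:two}. As a special case it shows that, for fixed $m$, the sign of an integer polynomial with $m$ monomials and binary exponents at a positive rational point is computable by circuits of polynomial size.

\begin{lem}\label{lem:powers}
Fix $m$. Given rationals $c_1,\ldots,c_m$, positive rationals $\nu_1,\ldots,\nu_m$ and $q_1,\ldots,q_m\in\N$, all in binary, the sign of $\sum_{i=1}^mc_i\nu_i^{q_i}$ can be computed in polynomial time with polynomial advice.
\end{lem}

\begin{proof}
After multiplying by a common denominator we may assume that $c_i=c_i^+-c_i^-$ with $c_i^\pm\in\N$. Write $\nu_i=x_i/y_i$ with positive integers $x_i$ and $y_i$. The $5m$ integers $c_i^+,c_i^-,x_i,y_i,q_i$ are at most $H=2^h$, where $h$ depends only on the length of the input and is polynomial in it. Consider the real tuples $(c^+,c^-,x,y,q)\in[0,H]^{5m}$ with all $x_i,y_i\ge1$ for which
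\[
\sum_{i=1}^m(c_i^+-c_i^-)\exp\bigl(q_i(\ln x_i-\ln y_i)\bigr)>0,
\]
and let $X\subseteq[0,1]^{5m}$ be the set of these tuples divided by $H$. It is defined by a formula depending only on $m$, from polynomials of bounded degree and the graph of the exponential function on $[-H^2,H^2]$. By Theorem~\ref{thm:bnz}(i)--(iii), its format and degree are bounded independently of $H$. Proposition~\ref{prop:circuits} gives a circuit of size $\poly(h)$ which tests whether the sum is positive. We take this circuit as advice and apply it to the sum and to its negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Suppose first that the number of rates is bounded. Guess $k\le K$, with $K$ as in Lemma~\ref{lem:witness}. If $k<n$, compute $f(k)$ directly. Otherwise Lemma~\ref{lem:form} writes $f(k)$, in polynomial time, as a sum of boundedly many powers, and Lemma~\ref{lem:powers} gives its sign. By padding, one advice string serves all instances of size $N$.

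Now suppose that $n$ is fixed, so that $m$ and $d$ are bounded. We replace the guess by binary search. The values $k<n$ are checked directly. For each $s$ with $n\le s<n+d$, Lemma~\ref{lem:form} gives
\[
g_0(t):=f(s+dt)=\sum_{i=1}^mp_i(t)\beta_i^t,\qquad\beta_i=\nu_i^{d/e_i},
\]
where the $p_i\in\Q[t]$ have degree at most $n$. Both $\beta_i$ and $p_i$ can be computed in polynomial time, the latter by interpolation. Let $\theta_1,\ldots,\theta_M$, with $M=m(n+1)$, list each $\beta_i$ exactly $n+1$ times, and define
\[
g_j(t)=g_{j-1}(t+1)-\theta_j\,g_{j-1}(t)\qquad(1\le j\le M).
\]
This operation replaces $p_i(t)$ by $\beta_ip_i(t+1)-\theta_jp_i(t)$. It never raises the degree of $p_i$, and it lowers the degree of a nonzero $p_i$ when $\theta_j=\beta_i$. Hence $g_M=0$, and the sign of any $g_j(t)$ with $t\le K$ can be computed by Lemma~\ref{lem:powers}.

If $g_j$ has constant sign on an interval of integers, then $g_{j-1}(t)/\theta_j^t$ is monotone on that interval. Binary search therefore splits the interval into at most three intervals on which $g_{j-1}$ has constant sign. Starting from $g_M$ and $\{0,\ldots,K\}$, we obtain in $M$ rounds a partition of $\{0,\ldots,K\}$ into at most $3^M$ intervals on which $g_0$ has constant sign. As $M$ is bounded, this takes $O(\log K)$ sign computations. Doing this for each $s$ finds all the signs taken by $f$, by Lemma~\ref{lem:witness}.
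\end{proof}

\section{Unary PFA with Arbitrary Rates}

We finally drop all restrictions on the rates. The following bounds come from the approach of \cite{ABM20} and are included for comparison. Here MA is the class of problems with certificates of polynomial length that can be verified in randomised polynomial time.

\begin{thm}\label{thm:general}
For polynomially ambiguous unary PFA, $\lambda$-reachability is in $\mathrm{MA}\subseteq\mathrm{NP/poly}$, and (strict) emptiness is in $\mathrm{NP}^{\mathrm{PosSLP}}$. In particular all three problems lie in the counting hierarchy.
\end{thm}

\begin{proof}
Guess $k\le K$, and compute $f(k)$ directly if $k<n$. Otherwise clear the denominators in Lemma~\ref{lem:form}(a). Repeated squaring gives an arithmetic circuit of polynomial size for an integer with the same sign as $f(k)$. Testing this integer for zero is in coRP \cite{Sch79}. Its sign is found by two queries to PosSLP, which lies in the counting hierarchy \cite{ABKM09}.
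\end{proof}

Our last result identifies what is needed to improve these bounds to NP. For $\bowtie$ in $\{=,\ge,>\}$, let $\Pow(\bowtie)$ be the following problem. The input consists of rationals $c_i$ and $\nu_i>0$ in binary, positive integers $e_i$ in unary ($1\le i\le m$), and $k_0\in\N$ in binary. The question is whether $V(k_0)\bowtie0$, where
\[
V(k)=\sum_{i=1}^mc_i\,\nu_i^{\lfloor k/e_i\rfloor}.
\]

\begin{thm}\label{thm:equiv}
Let $\bowtie$ be one of $=$, $\ge$ and $>$. The problem $\Pow(\bowtie)$ reduces in polynomial time to deciding whether $\pfa(a^k)\bowtie\lambda$ for some $k$, for a polynomially ambiguous unary PFA $\pfa$ with $9+\sum_i(e_i+1)$ states. Moreover, the latter problem, for all polynomially ambiguous unary PFA, is NP-complete if and only if $\Pow(\bowtie)$ is in NP.
\end{thm}

\begin{proof}
Let $\theta=\max\{1,\nu_1,\ldots,\nu_m\}$ and $M=1+\sum_i|c_i|$, so that $|V(k)|<M\theta^k$ for all $k$. Put
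\[
g(k)=V(k)-M(k-k_0)^2\theta^k .
\]
Then $g(k_0)=V(k_0)$, and $g(k)<0$ for $k\ne k_0$. So $V(k_0)\bowtie0$ if and only if $g(k)\bowtie0$ for some $k$. With $\delta=1/(2\theta)$ we have
\begin{equation}\label{eq:gadgets}
\delta^kg(k)=\sum_{i=1}^mc_i\,\delta^k\nu_i^{\lfloor k/e_i\rfloor}-M\left(2\binom k2+(1-2k_0)\binom k1+k_0^2\binom k0\right)2^{-k}.
\end{equation}

We realise each function of $k$ on the right by a PFA with one initial state and a nonfinal absorbing sink, to which all unassigned probability is sent. For $\delta^k\nu_i^{\lfloor k/e_i\rfloor}$, take a cycle of $e_i$ final states. The edge returning to the initial state has probability $\delta\nu_i\le\frac12$, and the other edges have probability $\delta$. For $\binom kj2^{-k}$, take states $0,\ldots,j$, with $0$ initial and $j$ final. Each has a self-loop of probability $\frac12$, and each state $l<j$ moves to $l+1$ with probability $\frac12$. These automata have $e_i+1$ and $j+2$ states respectively.

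Equation \eqref{eq:gadgets} now reads $\delta^kg(k)=\sum_t\omega_t\pfa_t(a^k)$ with rational weights $\omega_t$, not all zero. Put $W=\sum_t|\omega_t|$ and $W^-=\sum_{\omega_t<0}|\omega_t|$. Exchange the final and nonfinal states of each $\pfa_t$ with $\omega_t<0$. Let $\pfa$ be the disjoint union of the resulting automata, where the $t$th is entered with probability $|\omega_t|/W$. Then
\[
\pfa(a^k)=\frac{W^-+\delta^kg(k)}{W},
\]
and $\pfa$ is polynomially ambiguous by Lemma~\ref{lem:cycles}. Taking $\lambda=W^-/W$ completes the reduction.

If the problem for PFA is in NP, then the reduction puts $\Pow(\bowtie)$ in NP. Conversely, suppose that $\Pow(\bowtie)$ is in NP. Given a PFA, guess $k\le K$ and check $f(k)\bowtie0$ directly if $k<n$. For $k\ge n$, Lemma~\ref{lem:form} turns this condition into an instance of $\Pow(\bowtie)$, for which we guess a certificate. So the problem is in NP, and it is NP-hard by Proposition~\ref{prop:hard}.
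\end{proof}

For $m=3$ and $e_1=e_2=e_3=1$, the reduction encodes the comparison of $c_1x^k+c_2y^k$ with $c_3z^k$, for positive integers $x,y,z$, in an automaton with $15$ states.

\section{Conclusion}

We have shown that $\lambda$-reachability and emptiness for polynomially ambiguous unary PFA are NP-complete unless three rates are superpolynomially close. This answers the question of Bell and Semukhin for every fixed finite set of transition probabilities. With a bounded number of rates, polynomial advice suffices to bring the problems into NP, and with a bounded number of states it brings them into P.

We have not proved NP-completeness for arbitrary rates. For $\lambda$-reachability it follows from Theorem~\ref{thm:general} if some problem in $\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$, since then $\mathrm{MA}=\mathrm{NP}$ \cite{IW97}. For emptiness, Theorem~\ref{thm:equiv} leaves a purely arithmetic question, and the first case we cannot settle without advice is the sign of a sum of three powers. The exponent of the circuit size in Lemma~\ref{lem:powers} grows with the number of terms. Circuits for $\Pow(>)$ of size polynomial in the whole input would place both emptiness problems in NP/poly without any restriction.

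\begin{thebibliography}{99}

\bibitem{AAOW15}
S.~Akshay, T.~Antonopoulos, J.~Ouaknine and J.~Worrell.
Reachability problems for Markov chains.
\emph{Information Processing Letters}, 115(2):155--158, 2015.

\bibitem{ABM20}
S.~Akshay, N.~Balaji, A.~Murhekar, R.~Varma and N.~Vyas.
Near-optimal complexity bounds for fragments of the Skolem problem.
In \emph{STACS 2020}, LIPIcs 154, 37:1--37:18, 2020.

\bibitem{ABV17}
S.~Akshay, N.~Balaji and N.~Vyas.
Complexity of restricted variants of Skolem and related problems.
In \emph{MFCS 2017}, LIPIcs 83, article 78, 2017.

\bibitem{ABKM09}
E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and P.~B.~Miltersen.
On the complexity of numerical analysis.
\emph{SIAM Journal on Computing}, 38(5):1987--2006, 2009.

\bibitem{BOW25}
P.~Bacik, J.~Ouaknine and J.~Worrell.
On the complexity of the Skolem problem at low orders.
arXiv:2507.11234, 2025.

\bibitem{BW93}
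A.~Baker and G.~W\"ustholz.
Logarithmic forms and group varieties.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 442:19--62, 1993.

\bibitem{BD24}
N.~Balaji and S.~Datta.
USSR is in P/poly.
In \emph{Symposium on Simplicity in Algorithms (SOSA)}, 2024.

\bibitem{BFLM22}
C.~Barloy, N.~Fijalkow, N.~Lhote and F.~Mazowiecki.
A robust class of linear recurrence sequences.
\emph{Information and Computation}, 289, 2022.

\bibitem{BPR06}
S.~Basu, R.~Pollack and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem{BS23}
P.~C.~Bell and P.~Semukhin.
Decision questions for probabilistic automata on small alphabets.
\emph{Logical Methods in Computer Science}, 19(4), article 36, 2023. arXiv:2105.10293.

\bibitem{BNZ24}
G.~Binyamini, D.~Novikov and B.~Zak.
Wilkie's conjecture for Pfaffian structures.
\emph{Annals of Mathematics}, 199(2), 2024. Section numbers refer to arXiv:2202.05305.

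\bibitem{BV22}
G.~Binyamini and N.~Vorobjov.
Effective cylindrical cell decompositions for restricted sub-Pfaffian sets.
\emph{International Mathematics Research Notices}, 2022.

\bibitem{BP02}
V.~D.~Blondel and N.~Portier.
The presence of a zero in an integer linear recurrent sequence is NP-hard to decide.
\emph{Linear Algebra and its Applications}, 351--352:91--98, 2002.

\bibitem{BP89}
E.~Bombieri and J.~Pila.
The number of integral points on arcs and ovals.
\emph{Duke Mathematical Journal}, 59(2):337--357, 1989.

\bibitem{DJ18}
L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki, G.~A.~P\'erez and J.~Worrell.
When is containment decidable for probabilistic automata?
In \emph{ICALP 2018}, LIPIcs 107, 2018.

\bibitem{ESY14}
K.~Etessami, A.~Stewart and M.~Yannakakis.
A note on the complexity of comparing succinctly represented integers, with an application to maximum probability parsing.
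\emph{ACM Transactions on Computation Theory}, 6(2), 2014.

\bibitem{FRW17}
N.~Fijalkow, C.~Riveros and J.~Worrell.
Probabilistic automata of bounded ambiguity.
In \emph{CONCUR 2017}, LIPIcs 85, 2017.

\bibitem{GOW15}
E.~Galby, J.~Ouaknine and J.~Worrell.
On matrix powering in low dimensions.
In \emph{STACS 2015}, LIPIcs 30, 2015.

\bibitem{Hab18}
P.~Habegger.
Diophantine approximations on definable sets.
\emph{Selecta Mathematica}, 24:1633--1675, 2018.

\bibitem{IW97}
R.~Impagliazzo and A.~Wigderson.
P $=$ BPP if E requires exponential circuits: derandomizing the XOR lemma.
In \emph{STOC 1997}, pages 220--229, 1997.

\bibitem{Mat00}
E.~M.~Matveev.
An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers, II.
\emph{Izvestiya: Mathematics}, 64(6):1217--1269, 2000.

\bibitem{Mei26}
A.~Meiburg.
$\exists\mathbb{R}\subseteq\mathsf{CH}$.
arXiv:2610.10514, 2026.

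\bibitem{Paz}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem{PW06}
J.~Pila and A.~J.~Wilkie.
The rational points of a definable set.
\emph{Duke Mathematical Journal}, 133(3):591--616, 2006.

\bibitem{Ra63}
M.~O.~Rabin.
Probabilistic automata.
\emph{Information and Control}, 6(3):230--245, 1963.

\bibitem{Sch79}
A.~Sch\"onhage.
On the power of random access machines.
In \emph{ICALP 1979}, LNCS 71, pages 520--529, 1979.

\bibitem{SS83}
J.~T.~Schwartz and M.~Sharir.
On the ``piano movers'' problem II: general techniques for computing topological properties of real algebraic manifolds.
\emph{Advances in Applied Mathematics}, 4(3):298--351, 1983.

\bibitem{WS91}
A.~Weber and H.~Seidl.
On the degree of ambiguity of finite automata.
\emph{Theoretical Computer Science}, 88(2):325--349, 1991.

\end{thebibliography}

\end{document}
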